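# Exact integrability exponents of Harish-Chandra characters of $p$-adic classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glazer, Gordon and Hendel attached to a representation $\pi$ of a reductive group the supremum $\epsilon_\star(\pi)$ of the $\epsilon$ for which its character is locally $L^{1+\epsilon}$. We give an exact criterion for this integrability on every reductive $p$-adic group. For general linear, unitary, symplectic and special orthogonal groups, and for every $p$, we deduce that $\epsilon_\star(\pi)$ is determined by the degrees of the local character expansions. The main input is that a non-zero combination of Fourier transforms of nilpotent orbital integrals cannot vanish near a nilpotent element.

We obtain closed formulas for all nilpotent orbits of symplectic and unitary groups, and for all representations of $\mathrm{GL}_n$ and $\mathrm{Sp}_n$. Four questions of Glazer, Gordon and Hendel have positive answers for these last two families. We show that all four have negative answers in general.

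## 1. Introduction

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with $p$ arbitrary, and $G$ is the group of $F$-points of a connected reductive $F$-group, with Lie algebra $\mathfrak g$. Representations are smooth and of finite length. Harish-Chandra proved that the character of a representation $\pi$ is a locally integrable function $\theta_\pi$. So is the Fourier transform $\widehat\xi_{\mathcal O}$ of the invariant measure $\xi_{\mathcal O}$ on a nilpotent $G$-orbit $\mathcal O\subseteq\mathfrak g$. Following Glazer, Gordon and Hendel [GGH], put
$$\epsilon_\star(\theta):=\sup\{\epsilon:\theta\in L^{1+\epsilon}_{\rm loc}\}.$$
Define $\epsilon_\star(\theta;x)$ in the same way using neighborhoods of $x$, and write $\epsilon_\star(\pi)$ for $\epsilon_\star(\theta_\pi)$.

**Question 1.1** (cf. [GGH, Question 1.1 and Problem 1.18]). What are the values of $\epsilon_\star(\pi)$ and $\epsilon_\star(\widehat\xi_{\mathcal O})$?

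Theorems A–D of [GGH] express the exponent of a *stable Richardson* orbit as a log-canonical threshold, bound all exponents from below using Coxeter numbers, and compute $\epsilon_\star(\widehat\xi_{\mathcal O})$ and $\epsilon_\star(\pi;1)$ for $\mathrm{GL}_n$. Tsai [Ts, Remark 3.4] has since found a lower bound for every orbit, recalled in (1.3) below. He notes that it is attained for regular orbits and agrees with the formula for $\mathrm{GL}_n$. Our concern is the exact value.

### 1.1. Local expansions

Let $\mathcal J(\mathfrak g)$ be the span of the $\xi_{\mathcal O}$. An orbit *occurs* in $\xi\in\mathcal J(\mathfrak g)$ if its coefficient is non-zero. We call $\xi$ *homogeneous of degree $d$* if all orbits occurring in it have dimension $2d$. In that case $\widehat\xi(t^2X)=|t|^{-2d}\widehat\xi(X)$. Inverting a Vandermonde matrix gives:

> (1.1) The homogeneous components of any $\widehat\xi$ are linear combinations of dilates $X\mapsto\widehat\xi(t^2X)$, with $t$ as small as we wish.

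For a semisimple element $s$ of $G$ or $\mathfrak g$, let $\mathfrak g_s$ be the Lie algebra of its connected centralizer, and put $\mathfrak h_s:=[\mathfrak g_s,\mathfrak g_s]$. An invariant function $\theta$ on $G$ (resp. $\mathfrak g$) is a *quasi-character* if for every such $s$ there is $\xi_s\in\mathcal J(\mathfrak g_s)$ with
$$\theta(s\exp Y)=\widehat\xi_s(Y)\qquad(\text{resp. }\theta(s+Y)=\widehat\xi_s(Y))$$
for all small regular $Y\in\mathfrak g_s$. Both $\theta_\pi$ and $\widehat\xi$, for $\xi\in\mathcal J(\mathfrak g)$, are quasi-characters ([HC, Theorem 16.2], [Wa, §4]).

We write $\xi_{s,d}$ for the component of $\xi_s$ of degree $d$, and $d_s(\theta)$ for the largest degree present (zero if $\xi_s=0$). The expansion of $\theta_\pi$ at the identity is denoted $\xi_\pi$.

### 1.2. Main results

For a homogeneous $0\ne\xi\in\mathcal J(\mathfrak g)$, set
$$\beta(\xi):=\dim[\mathfrak g,\mathfrak g]-\tfrac12\max\{\dim\mathcal O:\ \mathcal O\text{ a nilpotent orbit in }\operatorname{supp}\widehat\xi\,\}.$$

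**Theorem A.** *Let $G$ be any connected reductive group, $\theta$ a quasi-character, and $1\le r<\infty$. Then $\theta\in L^r_{\rm loc}$ if and only if $rd<\beta(\xi_{s,d})$ for all $s$ and all $d\geq1$ with $\xi_{s,d}\neq0$. In particular, if $\epsilon_\star(\theta)$ is finite, then it is rational and $\theta\notin L_{\rm loc}^{1+\epsilon_\star(\theta)}$.*

Let $b(\mathfrak h)$ be the dimension of a minimal $F$-parabolic subalgebra of a semisimple $\mathfrak h$. The largest nilpotent orbits of $\mathfrak h$ have dimension $2(\dim\mathfrak h-b(\mathfrak h))$. Hence
$$1+\epsilon_\star(\theta)\geq\min_s\frac{b(\mathfrak h_s)}{d_s(\theta)}.\tag{1.2}$$
In this notation, Tsai's bound is
$$1+\epsilon_\star(\widehat\xi_{\mathcal O})\geq\min_s\ \min_{\mathcal O'\subseteq\overline{\mathcal O}\cap\mathfrak g_s}\frac{2b(\mathfrak h_s)}{\dim\mathcal O'},\tag{1.3}$$
and his argument also gives (1.2). Equality is a non-vanishing problem, and this is the main problem we solve.

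Call $G$ *classical* if it is a product of general linear, unitary, symplectic and special orthogonal groups over finite extensions of $F$. The factors need not be quasi-split.

**Theorem B.** *Let $G$ be classical.*

1. *If $0\neq\xi\in\mathcal J(\mathfrak g)$, then $\operatorname{supp}\widehat\xi$ contains every nilpotent element of $\mathfrak g$.*
2. *For every quasi-character $\theta$, in particular for $\theta_\pi$ and $\widehat\xi_{\mathcal O}$,*
$$1+\epsilon_\star(\theta)=\min_s\frac{b(\mathfrak h_s)}{d_s(\theta)}.$$

By Item (1), an element of $G$ lies in the support of $\theta_\pi$ exactly when its semisimple part does.

We next make Item (2) explicit. For a partition $\lambda$, put $n_k:=\lambda_1+\dots+\lambda_k$. Let $\lambda[m]$ be the partition formed by the first $m$ boxes of $\lambda$, read row by row. For $\mu\vdash m$, let $\sigma(\mu):=\sum_i i\mu_i$ and let $o(\mu)$ be the number of odd parts. Define
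$$\epsilon_A(\mu):=\frac{2\sigma(\mu)-2}{m^2+m-2\sigma(\mu)},\qquad \epsilon_C(\mu):=\frac{2\sigma(\mu)+o(\mu)}{m^2+2m-2\sigma(\mu)-o(\mu)},$$
$$\epsilon_{\rm GL}(\lambda):=\min_k\epsilon_A(\lambda[n_k]),\qquad \epsilon_{\rm Sp}(\lambda):=\min\Big\{\frac2{\lambda_1},\ \min_k\epsilon_C\big(\lambda[2\lfloor n_k/2\rfloor]\big)\Big\}.$$
All four are $\infty$ on partitions with no part larger than $1$. The number $\epsilon_{\rm GL}(\lambda)$ is the one in [GGH, Theorem C].

**Theorem C.** *Let $\mathcal O\ne0$ be any nilpotent orbit, of Jordan type $\lambda$.*

1. *If $G=\mathrm{Sp}(V)$, then $\epsilon_\star(\widehat\xi_{\mathcal O})=\epsilon_{\rm Sp}(\lambda)$.*
2. *If $G=\mathrm U(V)$, then $\epsilon_\star(\widehat\xi_{\mathcal O})=\min_m\epsilon_A(\lambda[m])$, over the admissible $m\le\dim V$. Here $m$ is admissible if it is odd, or if $m=n_k$ and the first $k$ blocks of some orthogonal decomposition into Jordan blocks of an element of $\mathcal O$ span a split space.*

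For example, the non-Richardson orbits of type $(4,1,1)$ in $\mathfrak{sp}_6$ have exponent $1/2$, and the orbit $(5,5)$ in $\mathfrak{sp}_{10}$ has exponent $4/11$.

**Theorem D.** *Let $G$ be $\mathrm{GL}_n(F)$ or $\mathrm{Sp}_n(F)$, and let $\epsilon_G$ be $\epsilon_{\rm GL}$ or $\epsilon_{\rm Sp}$ accordingly. For $\xi\in\mathcal J(\mathfrak g)$, the exponent $\epsilon_\star(\widehat\xi)$ is the minimum of $\epsilon_G(\lambda)$ over the types $\lambda$ occurring in $\xi$. For every representation $\pi$,*
$$\epsilon_\star(\pi)=\epsilon_\star(\pi;1)=\min_{\lambda\text{ occurring in }\xi_\pi}\epsilon_G(\lambda).$$

Even for $\mathrm{GL}_n$ this strengthens [GGH, Theorem D], which concerns only a neighborhood of the identity.

Questions 1.17 and 1.19–1.21 of [GGH] ask whether the following hold.

- (Q1) A rational orbit has the same exponent as its stable orbit.
- (Q2) If $\mathcal O'\subseteq\overline{\mathcal O}$, then $\epsilon_\star(\widehat\xi_{\mathcal O'})\ge\epsilon_\star(\widehat\xi_{\mathcal O})$.
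- (Q3) The exponent of $\widehat\xi$ is the least exponent of an orbit occurring in $\xi$.
- (Q4) For irreducible $\pi$, the minimum of $\epsilon_\star(\pi;x)$ is attained at central $x$.

Theorem D gives all four for $\mathrm{GL}_n$ and $\mathrm{Sp}_n$.

**Theorem E.** *All of (Q1)–(Q4) fail in general.*

1. *For the non-quasi-split $\mathrm U_{12}$, the two orbits of type $(5,5,2)$ have exponent $17/48$, while their stable sum has exponent $7/19$.*
2. *For the non-split $\mathrm{SO}_{13}$, an orbit of type $(5,5,3)$ has exponent $12/31$, and its closure contains an orbit of exponent at most $4/11$. In particular, (1.3) can be strict.*
3. *The non-split $\mathrm{SO}_{11}$ has an irreducible representation $\pi$ and an involution $s$ with $\epsilon_\star(\pi;s)\le 7/18<2/5\le\epsilon_\star(\pi;1)$.*

### 1.3. Main ideas of proofs and some open questions

Theorem A comes from the scaling action on Slodowy slices. Its induction on centralizers follows Harish-Chandra and [Ts].

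The other theorems require semisimple points at which $\widehat\xi$ has a non-zero expansion. We find them by reading the wave front set of $\widehat\xi$ from that of $\xi$. This turns the row removal of Kraft and Procesi [KP2] into a statement about Fourier transforms. For symplectic and orthogonal groups, it reduces Theorem B(1) to the types $(2)$ and $(3,1^a)$, which we treat directly. For unitary groups we use partial fractions.

We do not know whether Theorem B holds for all reductive groups. For orthogonal groups we have Theorem B but no closed formula like those of Theorem C. Archimedean fields are not considered.

### 1.4. Conventions

Fourier transforms use an additive character $\psi$ and a non-degenerate invariant form $\langle\,,\rangle$ on $\mathfrak g$, restricted to subalgebras when needed. Closures are $p$-adic. An element of $\mathfrak g$ is *split* if it lies in the Lie algebra of a split torus. We write $D_{\mathfrak g}$ for the Weyl discriminant and $\mathfrak n_0$ for the nilradical of a minimal parabolic subalgebra. Every nilpotent element is conjugate into $\mathfrak n_0$.

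For partitions of possibly different sizes, $\mu\preceq\lambda$ means $\sum_{i\le k}\mu_i\le\sum_{i\le k}\lambda_i$ for all $k$.

## 2. Preliminaries

### 2.1. Wave front sets

Let $u$ be a distribution on a vector space. A pair $(X,y)$ lies outside $\mathrm{WF}(u)$ if there are neighborhoods $U\ni X$ and $U'\ni y$ such that, for all large $|t|$,
$$u(f)=0\quad\text{whenever }\operatorname{supp}f\subseteq U\text{ and }\operatorname{supp}\widehat f\subseteq t^2U'.$$
Up to sign, this is the wave front set of Heifetz [He] for the subgroup $F^{\times2}$. We include the zero section, so $(X,0)\in\mathrm{WF}(u)$ exactly when $X\in\operatorname{supp}u$. By [He], $\mathrm{WF}(u)$ is a well-defined subset of the cotangent bundle of a manifold, and $\mathrm{WF}(a^*u)=a^*\mathrm{WF}(u)$ for a submersion $a$. Near $s\in G$ we use the chart $X\mapsto s\exp X$.

The next lemma is essentially known; compare [He], [Pr] and [Ts, Lemma 4.3].

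**Lemma 2.1.**

1. *For homogeneous $\xi\in\mathcal J(\mathfrak g)$, we have $(X,y)\in\mathrm{WF}(\widehat\xi)$ if and only if $(y,-X)\in\mathrm{WF}(\xi)$.*
2. *If $\xi$ is homogeneous, $e$ lies in an orbit occurring in $\xi$, and $[X,e]=0$, then $(X,e)\in\mathrm{WF}(\widehat\xi)$. In particular $X\in\operatorname{supp}\widehat\xi$.*
3. *For a quasi-character $\theta$ and a semisimple $s$, we have $(s,y)\in\mathrm{WF}(\theta)$ if and only if $y\in\operatorname{supp}\xi_s$.*
4. *If $\theta=\widehat\xi$, then $\operatorname{supp}\xi_s\subseteq\operatorname{supp}\xi$. If $\theta=\theta_\pi$, then $\operatorname{supp}\xi_s\subseteq\operatorname{supp}\xi_\pi$.*

*Proof.* (1) Replace $f$ by $\widehat f(t^2\,\cdot)$ in the definition.

(2) Near $e$, the distribution $\xi$ is a nowhere vanishing smooth measure on the orbit of $e$. Its wave front set over $e$ is the conormal space, which is the centralizer of $e$. Apply (1).

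(3) By (1) and (1.1), the fiber of $\mathrm{WF}(\widehat\xi_s)$ over $0$ is $\operatorname{supp}\xi_s$. Now pull $\theta$ back by the submersion $(g,Y)\mapsto gs\exp(Y)g^{-1}$, or by its Lie algebra version.

(4) The first claim follows from (3) and $\widehat\xi(f)=\xi(\widehat f)$. For the second, let $M$ be a lattice such that $y+M$ misses $\operatorname{supp}\xi_\pi$. Fix a lattice $\Lambda$ and put $\Lambda_t=c_t\Lambda$, with $|c_t|\asymp|t|^{-3/2}$. For large $|t|$ and $y'\in y+M$, the function $\chi_{y'}(\exp Z)=\psi(t^2\langle Z,y'\rangle)$ is a character of the group $\exp\Lambda_t$. Its multiplicity in $\pi$ is $\xi_\pi(t^2y'+\Lambda_t^\perp)=0$.

Let $U$ be a small lattice, independent of $t$, and put $f(\exp X)=1_U(X)\psi(-t^2\langle X,y'\rangle)$. By Taylor's formula, on each left coset of $\exp\Lambda_t$ the function $f$ is a multiple of a translate of some $\overline{\chi_{y''}}$ with $y''\in y+M$. Hence $\pi(f)=0$, so $\operatorname{tr}(\pi(s)\pi(f))=0$. These $f$ span the test functions attached to $U$ and $U'=y+M$. Thus $(s,y)\notin\mathrm{WF}(\theta_\pi)$. ∎

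### 2.2. Nilpotent orbits in classical Lie algebras

Let $G=G(V)$ be one of $\mathrm{GL}(V)$, $\mathrm U(V)$, $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$. In the unitary case $V$ is a space over a quadratic field extension $E/F$.

A nilpotent orbit of the isometry group is determined by its Jordan type and by the forms on its multiplicity spaces [SS, Chapter IV]. These forms are symplectic for odd parts in $\mathfrak{sp}$ and for even parts in $\mathfrak{so}$. An $\mathrm O(V)$-orbit with an odd part is a single $\mathrm{SO}(V)$-orbit. Connected centralizers of semisimple elements are again classical. We use the dimension formulas of [CM, §6.1].

Let $V=V_1\oplus V'$, an orthogonal sum if $V$ carries a form. Put $\mathfrak g'=\mathfrak g(V')$, and let $e_1\in\mathfrak g(V_1)$ be nilpotent of type $\alpha$. A partition *begins with* $\alpha$ if its first parts are those of $\alpha$.

**Lemma 2.2** (row removal).

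1. *If $e_1\in\overline{\mathcal O}$ and the type of $\mathcal O$ begins with $\alpha$, then $\mathcal O$ meets $e_1+\mathfrak g'$.*
2. *Let $\xi$ be homogeneous. Suppose that every orbit occurring in $\xi$ with $e_1$ in its closure has type beginning with $\alpha$. Then there is a homogeneous $\xi'\in\mathcal J(\mathfrak g')$, in which $\mathcal O'$ occurs exactly when $G\cdot(e_1+\mathcal O')$ occurs in $\xi$, such that*
$$(X,e_1+y)\in\mathrm{WF}(\widehat\xi)\iff(X,y)\in\mathrm{WF}(\widehat{\xi'})\qquad(X,y\in\mathfrak g').$$
*In particular $\operatorname{supp}\widehat{\xi'}\subseteq\operatorname{supp}\widehat\xi$.*

*Proof.* Choose an $\mathfrak{sl}_2$-triple $(e_1,h,f)$ in $\mathfrak g(V_1)$, with Slodowy slice $S=e_1+\mathfrak g^f$. Let $\mathcal O$ have type $(\alpha,\mu)$. We claim that $\mathcal O\cap S\subseteq e_1+\mathfrak g'$.

It suffices to check this in $\mathfrak{gl}(V)$ over $\overline F$. There, orbit closures are normal [KP1]. So $S\cap\overline{\mathcal O}_{(\alpha,\mu)}$ is normal, and it is connected because of the contracting $\mathbb G_m$-action. It is therefore irreducible. Its dimension is
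$$\dim\mathcal O_{(\alpha,\mu)}-\dim\mathcal O_{(\alpha,1,\dots,1)}=\dim\mathcal O_\mu.$$
It contains $e_1+\overline{\mathcal O}_\mu$, so the two sets are equal. This proves the claim and (1).

Under the submersion $G\times S\to\mathfrak g$, the measure $\xi_{\mathcal O}$ pulls back to $1\otimes\nu$, where $\nu$ is a positive $G(V')$-invariant measure on $\mathcal O\cap S$ of full support. By the claim, $\xi$ pulls back to $1\otimes\xi'\otimes\delta_0$, where $\xi'$ is as stated and $\delta_0$ lives on a complement of $\mathfrak g'$ in $\mathfrak g^f$. Thus $(e_1+y,-X)\in\mathrm{WF}(\xi)$ if and only if $[X,y]=0$ and $(y,-X)\in\mathrm{WF}(\xi')$. The second condition implies the first, since $\xi'$ is invariant. Apply Lemma 2.1(1). ∎

### 2.3. Parabolic induction

For a Levi subgroup $L$ of an $F$-parabolic subgroup, there is an induction map $\operatorname{Ind}_L^G:\mathcal J(\mathfrak l)\to\mathcal J(\mathfrak g)$. It is transitive in $L$. It sends $\xi_{\mathcal O}$ to the average, over a compact open subgroup, of the product measure on $\mathcal O+\mathfrak n$. For regular semisimple $Y$,
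$$|D_{\mathfrak g}(Y)|^{1/2}\,\widehat{\operatorname{Ind}\eta}(Y)=\sum_i|D_{\mathfrak l}(Y_i)|^{1/2}\,\widehat\eta(Y_i),\tag{2.1}$$
where the $Y_i\in\mathfrak l$ represent the $L$-classes that are $G$-conjugate to $Y$ [Ko, §13]. Let $\mathcal J^{\rm ind}(\mathfrak g)$ be the span of the images of these maps for $L\neq G$.

**Lemma 2.3.** *If $0\ne\xi\in\mathcal J^{\rm ind}(\mathfrak g)$, then $\operatorname{supp}\widehat\xi$ contains a non-central split element.*

*Proof.* For each Levi $M$, choose an $N_G(M)$-stable complement $\mathcal J^0(\mathfrak m)$ of $\mathcal J^{\rm ind}(\mathfrak m)$. By transitivity and averaging, $\xi=\sum_M\operatorname{Ind}_M^G\eta_M$. Here the $M$ are proper and pairwise non-conjugate, and $\eta_M\in\mathcal J^0(\mathfrak m)$ is $N_G(M)$-invariant. Take $L$ of maximal dimension with $\eta_L\ne0$, and a split $s$ with $\mathfrak g_s=\mathfrak l$.

Apply (2.1) to $\eta_M$ at $s+Y$, with $Y\in\mathfrak l$ small. The terms are indexed by the conjugates of the inducing parabolic subalgebra that contain $s+Y$. Group these into $L$-orbits. An orbit with Levi factor $M'$ contributes to $\xi_s$ a distribution induced from $L\cap M'$ to $L$. This distribution lies in $\mathcal J^{\rm ind}(\mathfrak l)$ unless $L\subseteq M'$. In that case $M'=L$ by maximality, and the contribution is a positive multiple of $\eta_L$. Hence $\xi_s\neq0$. ∎

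**Lemma 2.4.** *Let $V$ carry a form, and let $\mathcal O$ have type $\lambda$, with an odd part if $V$ is orthogonal. Suppose $\lambda_j\geq\lambda_{j+1}+3$, where $\lambda_{j+1}=0$ is allowed. Then $\xi_{\mathcal O}$ is a positive multiple of the distribution induced from an orbit $\{0\}\times\mathcal O''$ of $\mathrm{GL}_j\times G(V'')$. The type of $\mathcal O''$ is obtained by subtracting $2$ from the first $j$ parts of $\lambda$.*

*Proof.* Put $k=\lambda_j$. For $e$ of type $\lambda$, the space $I(e)=\ker e\cap\operatorname{im}e^{k-1}$ is isotropic of dimension $j$. The operator induced on $I(e)^\perp/I(e)$ has the stated type and, up to fixed signs, the same multiplicity forms as $e$. So its orbit determines that of $e$.

Take $I=I(e)$ for some $e\in\mathcal O$, and let $\mathcal O''$ be the resulting orbit. Almost every $x\in\mathcal O''+\mathfrak n$ has type $\lambda$ [CM, Chapter 7]. For such $x$, the image of $\operatorname{im}x^{k-1}$ in $I^\perp/I$ lies in the image of the $(k-2)$-th power of an element of $\mathcal O''$. The latter has dimension $\operatorname{rk}x^{k-1}-j$. Hence $I\subseteq\operatorname{im}x^{k-1}$, so $I=I(x)$ and $x\in\mathcal O$. The induced measure is therefore carried by $\mathcal O$. ∎

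### 2.4. The algebra $\mathfrak{sl}_2$

Let $K$ be an étale $F$-algebra. For $X\in\mathfrak{sl}_2(K)$, put $\delta=-\det X$, and let $Q_X(v)=\det(Xv,v)$, a binary quadratic form. The regular nilpotent orbital integrals are the pushforwards of Haar measure on $K^2$ under $v\mapsto a\,v\otimes v$, for $a\in K^\times/K^{\times2}$.

By [We], their Fourier transforms are positive multiples of $\gamma(aQ_X)|\delta|_K^{-1/2}$. Here $\gamma$ is the Weil index, and $\gamma(aQ_X)=(a,\delta)_K\,\gamma(Q_X)$. The Hilbert symbol is non-degenerate, so any non-zero combination $\xi$ of these integrals satisfies
$$\widehat\xi(X)=A(\delta)\,\gamma(Q_X)\,|\delta|_K^{-1/2}\tag{2.2}$$
for a non-zero function $A$ on $K^\times/K^{\times2}$.

## 3. An integrability criterion for quasi-characters

*Proof of Theorem A.* Every element has conjugates arbitrarily close to its semisimple part, so it is enough to test integrability near semisimple points. By the submersion in Lemma 2.1(3) and by (1.1), $\theta$ is $L^r$ near $s$ if and only if each $\phi=\widehat\xi_{s,d}$ is locally $L^r$. For $d=0$ this function is constant. Let $d\ge1$, and view $\phi$ as a function on $\mathfrak h=\mathfrak h_s$.

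For a nilpotent $x\in\mathfrak h$, with orbit $\mathcal O_x$, let $S=x+\mathfrak h^f$ be a Slodowy slice and $\tau$ the associated cocharacter. By transversality, $\phi$ is $L^r$ (resp. zero) near a point of $S$ if and only if $\phi|_S$ is. Let $\varpi$ be a uniformizer. The map $\Gamma=\varpi^2\operatorname{Ad}\tau(\varpi)^{-1}$ contracts $S$ to $x$, with Jacobian $|\varpi|^{\dim\mathfrak h+\dim\mathfrak h^f}$. Therefore, for measurable $B\subseteq S$,
$$\int_{\Gamma B}|\phi|^r=|\varpi|^{\,2\dim\mathfrak h-\dim\mathcal O_x-2rd}\int_B|\phi|^r.\tag{3.1}$$
Fix a compact open neighborhood $B$ of $x$ in $S$ with $\Gamma B\subseteq B$.

Suppose $\phi\in L^r_{\rm loc}$ and $x\in\operatorname{supp}\phi$. Then $\int_B|\phi|^r>0$, while $\int_{\Gamma^kB}|\phi|^r\to0$. So the exponent in (3.1) is positive. This gives $rd<\beta(\xi_{s,d})$.

Conversely, assume all the inequalities, and argue by induction on $\dim\mathfrak h_s$. For small semisimple $0\ne Y\in\mathfrak h$, the point $s\exp Y$ (or $s+Y$) has a smaller centralizer, so $\widehat\xi_s$ is $L^r$ near $Y$. By (1.1), $\phi$ is $L^r$ near every non-zero semisimple element of $\mathfrak h$, and hence near every non-nilpotent element.

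We treat nilpotent $x\in\operatorname{supp}\phi$ by descending induction on $\dim\mathcal O_x$. The nilpotent elements of $S\setminus\{x\}$ lie in larger orbits, so $\phi$ is $L^r$ on the compact set $B\setminus\Gamma B$. By (3.1), $\int_B|\phi|^r$ is then a convergent geometric series.

The last assertion holds because $\beta/d$ takes finitely many values. ∎

## 4. The support of $\widehat\xi$ in classical Lie algebras

In this section we prove Theorem B(1). Item (2) then follows from Theorem A, since $\beta(\xi_{s,d})=b(\mathfrak h_s)$.

### 4.1. Reductions

Item (1) says that the $\widehat\xi_{\mathcal O}$ are linearly independent on every neighborhood of every nilpotent element. This property passes to products and to restrictions of scalars, and is unaffected by rescaling the invariant form. So we take $G=G(V)$ and use induction on $n=\dim V$, over all base fields.

A nilpotent $x$ is conjugate to $t^2x$. By (1.1), we may therefore assume that $\xi$ is homogeneous. Degree zero is trivial, so assume the degree is positive. The set $\mathcal Z:=\operatorname{supp}\widehat\xi$ is closed and stable under $G$ and $F^{\times2}$. The induction hypothesis, applied to $\xi_s$, gives:

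> $(\star)$ If $s\in\mathcal Z$ is semisimple and non-central, then $\mathcal Z$ contains every element whose semisimple part is conjugate to $s$. In particular, $s+\mathfrak n\subseteq\mathcal Z$ whenever $\mathfrak l+\mathfrak n$ is parabolic and $s\in\mathfrak l$.

Suppose $\mathcal Z$ contains a non-central split $s$. After conjugation, $t^2s+\mathfrak n_0\subseteq\mathcal Z$ for all $t\neq 0$, and letting $t\to0$ finishes the proof. So assume there is no such element. Lemmas 2.1(2), 2.2 and 2.3 then give:

- (a) No element of an orbit occurring in $\xi$ commutes with a non-central split element.
- (b) Neither $\xi$ nor any non-zero $\xi'$ obtained from it by Lemma 2.2 lies in $\mathcal J^{\rm ind}$.

For $\mathrm{GL}(V)$, (a) forces $\xi$ to be a multiple of the regular orbital integral. This is induced from the torus, contradicting (b).

In the other cases, let $\lambda$ be the lexicographically largest type occurring in $\xi$. If $\lambda$ begins with $\alpha$, then so does every occurring $\lambda'\succeq\alpha$. Thus Lemma 2.2 applies to any orthogonal splitting of an occurring element of type $\lambda$ into its first and last blocks, and it gives $\xi'\neq0$.

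### 4.2. Symplectic groups

By (a), all parts of $\lambda$ are even. Let $V'$ be the last block. Then $\xi'$ is a combination of regular orbital integrals, and $\dim V'=2$ by (b) and Lemma 2.4.

By (2.2), $\mathcal Z$ contains all $X\in\mathfrak{sp}(V')$ whose determinant lies in a certain square class. Every nilpotent element of $\mathfrak{sp}(V')$ is a limit of such $X$. Applying $(\star)$ to a parabolic with Levi $\mathrm{GL}_1^{n/2-1}\times\mathrm{Sp}(V')$ gives $\mathfrak n_0\subseteq\mathcal Z$.

### 4.3. Orthogonal groups

Write $(\,,)$ for the form on $V$ and $Q(v)=(v,v)$. Let $u\wedge w$ be the operator $x\mapsto(x,w)u-(x,u)w$.

**Claim.** *For each $c\in F^\times$, the set $\mathcal Z$ contains an element $v\wedge z$ with $Q(v)=c$, $z\perp v$ and $Q(z)\neq0$.*

We first show that the claim suffices. Write $V=\mathbb H^k\oplus\mathbb H\oplus V_0$, where $\mathbb H$ is a hyperbolic plane and $V_0$ is either non-zero anisotropic or a hyperbolic plane. Let $u,u'$ be a hyperbolic basis of the middle summand. Then $\mathfrak n_0=V_0\wedge u+\mathfrak n$, where $\mathfrak n$ belongs to a parabolic with Levi $\mathrm{GL}_1^k\times\mathrm{SO}(\mathbb H\oplus V_0)$.

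Given an anisotropic $v_0\in V_0$, apply the claim with $c=Q(v_0)$, and put $z_t=u+\frac12t^4Q(z)u'$. By Witt's theorem, $v_0\wedge z_t$ is conjugate to $t^2v\wedge z$. So $v_0\wedge z_t+\mathfrak n\subseteq\mathcal Z$ by $(\star)$. Letting $t\to0$ and varying $v_0$ gives $\mathfrak n_0\subseteq\mathcal Z$.

*Proof of the claim.* By (a), every occurring type has only odd parts. Write $\lambda=(\alpha,m,1^a)$ with $m\geq3$, and let $V'$ be the sum of the last $a+1$ blocks. Since $V'$ is isotropic, it contains a vector $v$ with $Q(v)=c$. It is enough to find $v\wedge z$ in $\operatorname{supp}\widehat{\xi'}$.

**Step 1: elements killing $v$.** Suppose $a\geq2$, and some $y$ of type $(m,1^a)$ in an orbit occurring in $\xi'$ satisfies $yv=0$. The form on $\ker y$ has rank $a$, so $\ker y$ contains an anisotropic $z\perp v$. Then $v\wedge z$ commutes with $y$, and Lemma 2.1(2) applies. Such a $y$ always exists if $a\geq4$, because a form of rank $4$ represents every $c$. So assume that $a\le3$, and that no such $y$ exists if $a\geq2$.

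**Step 2: reduction to $m=3$.** For a type $\mu$ with $\ell$ parts, all odd, the centralizer in $\mathfrak{so}(V')$ has dimension
$$\tfrac12\dim V'+\sum_i(i-1)\mu_i-\tfrac\ell2\ \geq\ \tfrac12\dim V'+\tfrac12\ell(\ell-2),$$
with equality only if $\mu_2\le1$. Also $\ell\equiv a+1\pmod 2$. So a type of the same dimension as $(m,1^a)$, but different from it, has $\ell\le a-1$. The only solution is $a=3$ and $\mu=(m-2,5)$, with $m\geq7$.

If $m\geq5$ or $a=0$, Lemma 2.4 now gives $\xi'\in\mathcal J^{\rm ind}$, contradicting (b). So only the type $(3,1^a)$ occurs in $\xi'$, with $1\le a\le3$. The orbits of this type have dimension $2(a+1)$. They are the non-empty sets
$$\mathcal O_b=\{u\wedge w:\ u\neq0,\ Q(u)=(u,w)=0,\ Q(w)\in bF^{\times2}\},\qquad b\in F^\times/F^{\times2}.$$

**Step 3: $a=2$ or $3$.** Consider the linear map $\operatorname{pr}:\mathfrak{so}(V')\to v^\perp$, $y\mapsto yv$, where $v^\perp$ is taken in $V'$. We check that it kills no non-zero element of $\operatorname{supp}\xi'$.

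By Step 1, such an element would be a boundary element $u\wedge w$, with $u,w$ spanning a totally isotropic plane in $v^\perp$. Then $(u^\perp\cap v^\perp)/Fu$ would be isotropic and would represent every $b$. So every $\mathcal O_b$ would contain an element killing $v$, contrary to Step 1.

Hence $\operatorname{pr}$ is proper on the cone $\operatorname{supp}\xi'$, and $\nu:=\operatorname{pr}_*\xi'$ is defined. We have
$$Q((u\wedge w)v)=(u,v)^2Q(w).$$
So $\operatorname{pr}_*\xi_{\mathcal O_b}$ is carried by $\{Q\in bF^{\times2}\}$. These sets are disjoint, and therefore $\nu\ne0$.

Up to a constant, the transpose of $\operatorname{pr}$ is $z\mapsto v\wedge z$. Use the decomposition $\mathfrak{so}(V')=(v\wedge v^\perp)\oplus\mathfrak{so}(v^\perp)$. By properness, $\widehat\nu(f)$ is a constant multiple of $\widehat{\xi'}(f\otimes 1_\Lambda)/\operatorname{vol}\Lambda$ for all small lattices $\Lambda\subseteq\mathfrak{so}(v^\perp)$. If the claim fails, $\widehat\nu$ is therefore supported on $\{Q=0\}$.

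Now $\widehat\nu$ is $\mathrm{SO}(v^\perp)$-invariant, and homogeneous of degree $-(a+1)$ as a generalized function. The non-zero isotropic vectors form at most one orbit, whose invariant measure $\delta(Q)$ has degree $-2$. The Dirac measure at the origin has degree $-(a+2)$. Neither degree equals $-(a+1)$, so $\widehat\nu=0$. This is a contradiction.

**Step 4: $a=1$.** Here $\mathfrak{so}(V')\simeq\mathfrak{sl}_2(K)$, where $K$ is the discriminant algebra of $V'$, and $\widehat{\xi'}$ has the form (2.2). Each $\mathcal O_b$ is stable under all of $F^\times$. So $\widehat{\xi'}(tX)=|t|^{-2}\widehat{\xi'}(X)$ for every $t\in F^\times$.

Choose $\delta$ with $A(\delta)\neq0$. Then $1=(t,\delta)_K=(t,N_{K/F}\delta)_F$ for all $t$, so $N_{K/F}\delta$ is a square. By Hilbert 90, we may take $\delta\in F^\times$.

The element $v\wedge z$ has eigenvalues $0,0,\pm\sqrt{-cQ(z)}$. As an element $X\in\mathfrak{sl}_2(K)$, it therefore has $-\det X=-cQ(z)/4$. We need $z\in v^\perp$ with $-cQ(z)\in\delta K^{\times2}$. If $K$ is a field, two square classes of $F$ are acceptable, and a ternary form misses at most one. If $K=F\times F$, then $V'$ is split and $v^\perp$ is isotropic. In both cases $z$ exists. ∎

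### 4.4. Unitary groups

Let $N=N_{E/F}(E^\times)$.

**Lemma 4.1.** *If $a_1,\dots,a_k\in F^\times/N$ have product $(-1)^{\binom k2}$, then there are distinct $s_i\in F$ with $\prod_{j\neq i}(s_i-s_j)\in a_i$ for all $i$.*

*Proof.* We use induction, the case $k\le1$ being clear. Suppose that $k$ is even, or that some $a_i$, say $a_k$, is trivial. Solve the problem for the classes $-a_ka_i$ with $i<k$, and take $s_k\in a_k$ very large.

Otherwise $-1\notin N$, $k\equiv3\pmod 4$, and every $a_i$ is the class of $-1$. Replace the last three classes by one trivial class, and solve that problem. Then replace the last point by three nearby points $x,y,z$ with $x-y,\ y-z,\ z-x\in N$. These exist because the hermitian form $\langle1,1,1\rangle$ is isotropic, while $\langle1,1\rangle$ is not. ∎

If $\lambda=(n)$, then $n=2$ by (b) and Lemma 2.4, and we conclude by (2.2) as in §4.2. So let $V=\bigoplus_{i=1}^\ell V_i$, with $\ell\geq2$, be an orthogonal decomposition into Jordan blocks of an occurring element of type $\lambda$.

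Multiplying by an element of trace zero, we identify $\mathfrak u(V)$ with the self-adjoint operators. By Lemma 2.1(2) and $(\star)$,
$$X=\bigoplus_i(s_i+x_i)\in\mathcal Z$$
for all distinct $s_i\in F$ and all regular nilpotent $x_i$ on $V_i$.

Put $m=n$ if $G$ is quasi-split, and $m=n-1$ otherwise. Elements $x$ of type $(m,1^{n-m})$ are dense in $\mathfrak n_0$. The orbit of such an $x$ is determined by the class modulo $N$ of a non-zero value $c=(x^{m-1}w,w)$. Fix $x$ and $c$. We show that $x\in\mathcal Z$.

Let $c_i$ be the corresponding invariant of $x_i$, so that $\det V_i\equiv(-1)^{\binom{\lambda_i}2}c_i^{\lambda_i}$ modulo $N$. When $\lambda_i$ is even, $c_i$ can be prescribed by scaling $x_i$. As $w_i$ runs over the cyclic vectors of $V_i$, the function $((T-s_i-x_i)^{-1}w_i,w_i)$ runs over all polar parts at $s_i$ of order $\lambda_i$, with coefficients in $F$ and leading coefficient in $c_iN$. Indeed, replacing $w_i$ by $P(x_i)w_i$ multiplies the polar part by $(P\overline P)(T-s_i)$.

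Put $R(T)=c\,(T-s_0)^{n-m}\prod_{i\geq1}(T-s_i)^{-\lambda_i}$. Let $I$ be the set of $i$ with $\lambda_i$ odd, together with $0$ if $m<n$. By partial fractions, we can choose the $x_i$ and a vector $w$ with $((T-X)^{-1}w,w)=R(T)$, provided that
$$\prod_{j\in I\setminus\{i\}}(s_i-s_j)\in(c_i/c)N\qquad\text{for all }i\in I\setminus\{0\}.$$
Lemma 4.1 provides such $s_i$. If $m=n$, its hypothesis follows from $\prod_i\det V_i\equiv\det V\equiv(-1)^{\binom n2}c^n$. If $m<n$, we are free to choose the class attached to $0$.

Expanding $R$ at infinity gives $(X^iw,w)=0$ for $i<m-1$, and $(X^{m-1}w,w)=c$. So there are vectors $w_i\in X^iw+\sum_{j<i}EX^jw$, for $0\le i<m$, with $(w_i,w_j)=c\,\delta_{i+j,m-1}$. Let $\tau(t)\in G$ multiply $w_i$ by $t^{2i-m+1}$ and fix the orthogonal complement of the $w_i$.

All $\tau$-weights of $X$ are at most $2$. Its component of weight $2$ is $w_i\mapsto w_{i+1}$, which is conjugate to $x$. This component is the limit of $t^2\operatorname{Ad}\tau(t)^{-1}X\in\mathcal Z$ as $t\to0$. Hence $x\in\mathcal Z$, and Theorem B is proved. ∎

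### 4.5. Reduction to one factor

Let $\mathfrak g_s=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a$ is one of the classical factors. Write $\xi_s=\sum_i\eta_i\otimes\xi_{\mathcal O_i}$, with distinct orbits $\mathcal O_i\subseteq\mathfrak b$. The $\widehat\xi_{\mathcal O_i}$ are linearly independent, so integrating against test functions on $\mathfrak b$ gives
$$\epsilon_\star(\theta)\le\epsilon_\star(\widehat\eta_i).\tag{4.1}$$
For a nilpotent $0\neq y\in\mathfrak h=[\mathfrak a,\mathfrak a]$, put
$$\epsilon(\mathfrak h,y):=\frac{2b(\mathfrak h)}{\dim[\mathfrak h,y]}-1.$$

**Corollary 4.2.** *For classical $G$, the exponent $\epsilon_\star(\theta)$ is the minimum of $\epsilon(\mathfrak h,y)$ over all such triples $(s,\mathfrak h,y)$ with $(s,y)\in\mathrm{WF}(\theta)$.*

*Proof.* Both $b$ and the orbit dimension are additive over the factors, and each component of a nilpotent element lies in the closure of its orbit. With (1.2) and Lemma 2.1(3), this gives the inequality $\geq$. For the other, choose $i$ with $y\in\operatorname{supp}\eta_i$, and apply (4.1) and Theorem B(2) to $\widehat\eta_i$ at the origin. ∎

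Suppose $y$ has type $\mu\vdash m$ in its factor. If $\mathfrak h$ is symplectic, then $\epsilon(\mathfrak h,y)=\epsilon_C(\mu)$. If $\mathfrak h$ is of type $A$, then
$$1+\epsilon(\mathfrak h,y)=\frac{m^2+m-2+2\kappa}{m^2+m-2\sigma(\mu)},\tag{4.2}$$
where $\kappa=0$ if $\mathfrak h$ is quasi-split and $\kappa=1$ otherwise. Thus $\epsilon(\mathfrak h,y)\geq\epsilon_A(\mu)$, with equality when $\kappa=0$.

## 5. Integrability of $\widehat\xi_{\mathcal O}$ and of characters in $\mathrm{GL}_n$, $\mathrm{Sp}_n$ and $\mathrm U_n$

### 5.1. Two lemmas

**Lemma 5.1.**

1. *If $\mu\preceq\lambda$, then $\epsilon_A(\mu)\geq\epsilon_{\rm GL}(\lambda)$.*
2. *If $\mu\preceq\lambda$ are symplectic partitions, then $\epsilon_C(\mu)\geq\epsilon_{\rm Sp}(\lambda)$.*
3. *If $\lambda$ is symplectic and $\mu\cup\mu\preceq\lambda$, then $\epsilon_A(\mu)\geq\epsilon_{\rm Sp}(\lambda)$.*

*In particular, $\mu\preceq\lambda$ implies $\epsilon_G(\mu)\geq\epsilon_G(\lambda)$ for both families.*

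*Proof.* Let $\mu\vdash m$. Let $\epsilon$ be the right-hand side, which we may assume finite, and put $\rho=\epsilon/(1+\epsilon)$. Note that $\sigma(\mu)=\sum_{i\geq0}(m-\mu_1-\dots-\mu_i)$.

(1) We have $\sigma(\mu)\geq\sigma(\lambda[m])$, with equality only if $\mu=\lambda[m]$. The inequality $\epsilon_A(\lambda[m])\geq\epsilon$ is equivalent to
$$g(m):=2\sigma(\lambda[m])-2-\rho(m^2+m-2)\geq0.\tag{5.1}$$
This holds at $m=1,n_1,n_2,\dots$, and $g$ is concave between consecutive points of this list.

(2) Put $N_i=2\lfloor n_i/2\rfloor$, with $N_0=0$. The odd parts of $\mu$ come in equal pairs, so $o(\mu)$ is twice the number of odd partial sums of $\mu$. Hence
$$2\sigma(\mu)+o(\mu)-\rho(m^2+2m)\ \geq\ 2\sum_{i\geq0}\max(m-N_i,0)-\rho(m^2+2m),$$
with equality for $\mu=\lambda[N_k]$. The right-hand side is therefore non-negative at each $m=N_k$, and it is concave in between. So the left-hand side is non-negative, as required.

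(3) Put $D=m^2+m-2\sigma(\mu)$ and $t=\sum_i\lfloor\mu_i/2\rfloor$. Then
$$1+\epsilon_A(\mu)=\frac{m^2+m-2}{D},\qquad1+\epsilon_C(\mu\cup\mu)=\frac{m^2+m}{D+t}.$$
If $t\geq2$, then $\epsilon_A(\mu)\geq\epsilon_C(\mu\cup\mu)$, and (2) applies. If $t=1$, then $\mu$ is $(2,1^{m-2})$ or $(3,1^{m-3})$, with $D=2m-2$ or $4m-6$. In both cases $\epsilon_A(\mu)\geq2/\mu_1\geq2/\lambda_1$. ∎

**Lemma 5.2.** *Suppose either that $\mathcal O\subseteq\mathfrak u(V)$ is regular and $1\le j\le\dim V$, or that $\mathcal O\subseteq\mathfrak{sp}(V)$ has type $(j+1,j+1)$ with $j\geq2$ even. Then there is $(s,y)\in\mathrm{WF}(\widehat\xi_{\mathcal O})$ with $s$ semisimple, $\dim\ker s=j$, and $y$ regular nilpotent in $\mathfrak g(\ker s)$.*

*Proof.* It suffices to find a Cartan subalgebra $\mathfrak t$ and $s\in\mathfrak t$, with $\dim\ker s=j$, such that $\Phi=|D_{\mathfrak g}|^{1/2}|\widehat\xi_{\mathcal O}|$ is bounded away from zero on the regular elements of $\mathfrak t$ near $s$. Indeed, if no regular orbit occurred in $\xi_s$, then $\Phi(s+t^2Y)$ would tend to $0$ with $t$.

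In the unitary case, Lemma 2.4 shows that $\xi_{\mathcal O}$ is induced from a single regular orbit of $(E^\times)^k\times\mathrm U(V_0)$, with $\dim V_0\in\{1,2\}$. Take $\mathfrak t=E^k\oplus\mathfrak u(1)^{\dim V_0}$. On $\mathfrak t$, all terms of (2.1) are equal. They have constant non-zero absolute value: if $\dim V_0=2$, the classes $a$ of §2.4 that make up the orbit lie in one coset of $N$, so they have the same Hilbert symbol with the discriminant of $E$. Finally, $\mathfrak t$ contains elements with kernel of any dimension.

In the symplectic case, Lemma 2.4 shows that $\xi_{\mathcal O}$ is induced from the zero orbit of $L=\mathrm{GL}_2^{j/2}\times\mathrm{Sp}_2$. By (2.1), $\Phi$ is at least a positive multiple of $|D_{\mathfrak l}|^{1/2}$ on the split Cartan. Take $s$ with one zero entry in each $\mathfrak{gl}_2$, and generic otherwise. ∎

### 5.2. General linear and symplectic groups

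*Proof of Theorems D and C(1).* Let $\epsilon$ be the minimum of $\epsilon_G(\lambda)$ over the types occurring in $\xi$, where $\xi=\xi_\pi$ in the case of a representation. We may assume that $\epsilon<\infty$.

Take a triple $(s,\mathfrak h,y)$ as in Corollary 4.2, for $\theta=\widehat\xi$ or $\theta=\theta_\pi$, and let $y$ have type $\mu$ in its factor. By Lemma 2.1(4), $\mu\preceq\lambda$ for some occurring $\lambda$. If $G$ is symplectic and the factor is general linear or unitary, we may even take $\mu\cup\mu\preceq\lambda$. Lemma 5.1 gives $\epsilon_\star(\theta)\geq\epsilon$.

Since $\epsilon_\star(\pi)\le\epsilon_\star(\pi;1)=\epsilon_\star(\widehat\xi_\pi)$, it remains to show that $\epsilon_\star(\widehat\xi)\le\epsilon$. We use induction on $n$. By (1.1), we may assume that $\xi$ is homogeneous. Let $\lambda$ be lexicographically largest among the occurring types with $\epsilon_G(\lambda)=\epsilon$.

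Split an occurring element of type $\lambda$ as $e_1+e'$ on $V_1\oplus V'$. Here $V'$ is the last block, or the last pair of blocks if $G$ is symplectic and the last part is odd. Let $\alpha$ be the type of $e_1$. By the definition of $\epsilon_G$, one of the following cases holds.

**Case 1: $\epsilon=\epsilon_G(\alpha)$.** By Lemma 5.1, every occurring $\lambda'\succeq\alpha$ has $\epsilon_G(\lambda')=\epsilon$. So it is lexicographically at most $\lambda$, and begins with $\alpha$. Lemma 2.2 gives $\xi'\neq0$. The support of $\widehat{\xi'}$ has positive measure, so it contains a regular semisimple $s$ that is invertible on $V'$. Then $(s,e_1)\in\mathrm{WF}(\widehat\xi)$. Thus $\xi_s=\eta\otimes\delta_0$, where $\eta\in\mathcal J(\mathfrak g(V_1))$ involves a type $\succeq\alpha$. We conclude by (4.1), the induction hypothesis and Lemma 5.1.

**Case 2: $\epsilon=\epsilon_A(\lambda)$ for $\mathrm{GL}_n$, or $\epsilon=\epsilon_C(\lambda)$ for $\mathrm{Sp}_n$.** Apply Corollary 4.2 with $s=0$.

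**Case 3: $G=\mathrm{Sp}_n$, $\lambda=(k,k)$ with $k$ odd, and $\epsilon=2/k$.** The orbit meets the regular orbit of a Levi subalgebra $\mathfrak{gl}_k$. Apply Lemma 2.1(2) and Corollary 4.2 with $s\ne0$ central in this Levi.

**Case 4: $G=\mathrm{Sp}_n$, $\lambda=(\alpha,j+1,j+1)$ with $j\geq2$ even, and $\epsilon=\epsilon_C(\alpha,j)$.** Take $(s,y)$ from Lemma 5.2 for the unique orbit of type $(j+1,j+1)$ in $\mathfrak{sp}(V')$. Delete from $\xi$ the orbits whose closure misses $e_1+y$. This keeps the orbit of $e_1+e'$. By Lemma 2.1(1), it does not affect whether $(s,e_1+y)\in\mathrm{WF}(\widehat\xi)$.

Every remaining type satisfies $\lambda'\succeq(\alpha,j)$. As in Case 1, it is lexicographically at most $\lambda$ and begins with $\alpha$. Hence $\lambda'\preceq\lambda$, and $\lambda'=\lambda$ by homogeneity. Lemma 2.2 now gives $(s,e_1+y)\in\mathrm{WF}(\widehat\xi)$. Apply Corollary 4.2 with $\mathfrak h=\mathfrak{sp}(V_1\oplus\ker s|_{V'})$. ∎

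### 5.3. Unitary groups

*Proof of Theorem C(2).* Let $\epsilon$ be the stated minimum, and put $n=\dim V$.

**Upper bound.** Write an element of $\mathcal O$ as $e_1+e'$ on $V_1\oplus V'$, where $V_1$ is the sum of the first $k$ blocks. Let $\mathcal O_1$ and $\mathcal O'$ be the orbits of $e_1$ and $e'$. We first show that
$$\epsilon_\star(\widehat\xi_{\mathcal O})\le\epsilon_\star(\widehat\xi_{\mathcal O_1}).\tag{5.2}$$

Let $s$ be zero on $V_1$ and a non-zero scalar on $V'$. By Lemma 2.1, $\mathcal O_1\times\mathcal O'\subseteq\operatorname{supp}\xi_s\subseteq\overline{\mathcal O}$. An orbit in $\mathfrak g_s$ strictly above $\mathcal O_1\times\mathcal O'$ has type strictly above $\lambda$, so $\mathcal O_1\times\mathcal O'$ occurs in $\xi_s$.

Let $\eta$ be the coefficient of $\xi_{\mathcal O'}$ in $\xi_s$. Every orbit $\mathcal O_2$ occurring in $\eta$ has type $\preceq\lambda[n_k]$. If equality holds, then $\mathcal O_2\times\mathcal O'\subseteq\mathcal O$, and Witt cancellation gives $\mathcal O_2=\mathcal O_1$. So the top component of $\eta$ is a non-zero multiple of $\xi_{\mathcal O_1}$, and (5.2) follows from (4.1) and (1.1).

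Now let $m$ be admissible. If $m=n_k$ and $V_1$ is split, then (5.2) and Corollary 4.2 at $s=0$ give the bound $\epsilon_A(\lambda[m])$. If $m$ is odd, we may assume by (5.2) that the $m$-th box lies in the last row of $\lambda$. Apply Lemma 2.2 with $V'$ the last block. By Witt cancellation, a single regular orbit occurs in $\xi'$. Lemma 5.2 then yields $(s,y)\in\mathrm{WF}(\widehat\xi_{\mathcal O})$ with $\dim\ker s=m$ and $y\in\mathfrak u(\ker s)$ of type $\lambda[m]$. Odd unitary groups are quasi-split, so Corollary 4.2 again gives the bound $\epsilon_A(\lambda[m])$.

**Lower bound.** Put $\rho=\epsilon/(1+\epsilon)$ and define $g$ by (5.1). Then $g(m)\geq0$ for admissible $m$. If the $m$-th box lies in row $k$, then $g(m)-g(m-1)=2k-2\rho m$.

For even $m<n$, comparison with $m\pm1$ gives $g(m)\geq0$ if $m$ is not one of the $n_k$, and $g(m)\geq\rho-1$ if it is. Suppose $m=n$ is not admissible, so $n\geq4$, and let $\lambda$ have $k$ parts. Since $2\sigma(\lambda)\le n(k+1)$,
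$$0\le g(n-1)\le(n-2)\big(k+1-\rho(n+1)\big).$$
Thus $g(n)\geq2k-2\rho n\geq2\rho-2$. So $g(m)\geq2\rho-2$ for every $m$.

Take a triple $(s,\mathfrak h,y)$ as in Corollary 4.2, with $y$ of type $\mu\vdash m$. Then $y\in\overline{\mathcal O}$, so $\mu\preceq\lambda$. By (4.2), we must show that
$$g(m)+2\big(\sigma(\mu)-\sigma(\lambda[m])\big)+2\kappa(1-\rho)\geq0.$$
The estimates above give this unless $\kappa=0$, $\mu=\lambda[m]$, and $m=n_k$ is even. We show that $m$ is admissible in that case.

If $\mathfrak h=\mathfrak{su}(W)$ for a subspace $W\subseteq V$, then $W$ is split. By Lemma 2.2(1), it is the span of the first $k$ blocks of an element of $\mathcal O$. For any other factor, $\mu\cup\mu\preceq\lambda$, which forces $\lambda_1=\dots=\lambda_{2k}$. If $\lambda_1$ is even, each of these blocks is split. If $\lambda_1$ is odd, then $k$ is even, and the multiplicity space has dimension at least $2k$, so it contains a split subspace of dimension $k$. ∎

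## 6. Counterexamples

*Proof of Theorem E.* We list the pairs $(\mathfrak h,y)$ of Corollary 4.2, using Lemma 2.1(4) to bound the type $\mu\vdash m$ of $y$.

**(1)** Let $\lambda=(5,5,2)$. The block of size $2$ is split, so the two blocks of size $5$ span a non-split space. There are two orbits, and for each of them only odd $m$ are admissible. For $m=3,5,7,9,11$, the values of $\epsilon_A(\lambda[m])$ are
$$\tfrac23,\quad\tfrac25,\quad\tfrac8{19},\quad\tfrac38,\quad\tfrac{17}{48}.$$
Theorem C(2) gives the exponent $17/48$.

Now let $\xi$ be the stable sum. Formula (4.2) gives the following values. In the second row, the factor is not quasi-split, by Lemma 2.2(1).

| $m$ | $\mu$ | $\epsilon(\mathfrak h,y)$ |
|---|---|---|
| $\le9$ | any | $\geq3/8$ |
| $10$ | $(5,5)$ | $3/8$ |
| $10$ | smaller | $\geq5/13$ |
| $11$ | $(5,5,1)$ | $17/48$ |
| $11$ | smaller | $\geq18/47$ |
| $12$ | $\preceq\lambda$ | $\geq7/19$, attained at $s=0$ |

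It remains to exclude $\mu=(5,5,1)$. In that case $y$ is an element $e_1$ of type $(5,5)$ on a subspace $V_1$. After a central translation, $s$ lies in $\mathfrak u(V')$, where $V'=V_1^\perp$, and has two distinct eigenvalues with anisotropic eigenlines.

Lemma 2.2 gives $s\in\operatorname{supp}\widehat{\xi'}$. The stable measure comes from an invariant algebraic volume form, and hence so does $\xi'$. Thus $\xi'$ is a multiple of the stable regular orbital integral of $\mathfrak u(V')$, which is induced from a Borel subalgebra. By (2.1), $\widehat{\xi'}$ vanishes near $s$. This is a contradiction, so $\epsilon_\star(\widehat\xi)=7/19$. This disproves (Q1) and (Q3).

**(2)** Let $V$ be an odd-dimensional quadratic space, and suppose $y$ has type $\preceq(5,5,3)$ on $V$. For $s\in\mathfrak{so}(V)$, the factors of $\mathfrak g_s$ are $\mathfrak{so}(W)$, with $W=\ker s$, and factors of type $A$. In type $A$ we have $m\le6$ and $\mu_1\le5$, so $\epsilon(\mathfrak h,y)\geq2/5$. For $\mathfrak{so}(W)$ we have:

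| $\dim W$ | largest type | orbit dimension | $2b$, split | $2b$, non-split |
|---|---|---|---|---|
| $3$ | $(3)$ | $2$ | $4$ | $6$ |
| $5$ | $(5)$ | $8$ | $12$ | $14$ |
| $7$ | $(5,1,1)$ | $16$ | $24$ | $26$ |
| $9$ | $(5,3,1)$ | $28$ | $40$ | $42$ |
| $11$ | $(5,5,1)$ | $44$ | $60$ | $62$ |
| $13$ | $(5,5,3)$ | $62$ | $84$ | $86$ |

Smaller types have orbit dimension smaller by at least $2$. So for non-split $V$, we have $\epsilon(\mathfrak h,y)\geq2/5$ with two exceptions:

- (i) $W$ is split of dimension $11$ and $\mu=(5,5,1)$, with value $4/11$.
- (ii) $W=V$ has dimension $13$ and $\mu=(5,5,3)$, with value $12/31$.

Let $V$ be non-split of dimension $13$. Let $\mathcal O$ be the orbit of $e_1+e'$ on $V_1\oplus V'$, where $e_1$ and $e'$ have types $(5,5)$ and $(3)$. For $\mathcal O$, case (ii) occurs at $s=0$.

Suppose case (i) occurs. Apply Lemma 2.2 to the two long blocks of $y$. It puts $s$ in the support of the Fourier transform of the regular orbital integral of $\mathrm{SO}_3$, which is induced from the split torus. So $s$ is split and $W^\perp$ is a hyperbolic plane. Then $W$ is non-split, a contradiction. Hence $\epsilon_\star(\widehat\xi_{\mathcal O})=12/31$.

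Now let $\mathcal O'\subseteq\overline{\mathcal O}$ be the orbit of $e_1$. The anisotropic kernel of $V_1$ has dimension at most $2$, and $V'$ represents every value. So $W=V_1\oplus Fv$ is split for a suitable anisotropic $v\in V'$. Any $0\ne s\in\mathfrak{so}(W^\perp)$ commutes with $e_1$, so case (i) occurs for $\mathcal O'$ by Lemma 2.1(2). Thus $\epsilon_\star(\widehat\xi_{\mathcal O'})\le4/11<12/31$, which disproves (Q2).

**(3)** Let $V=\mathbb H^4\oplus V_0$, with $V_0$ anisotropic of dimension $3$, and let $L=\mathrm{GL}_2^2\times\mathrm{SO}(V_0)$. Let $\pi$ be parabolically induced from an unramified character of $L$. For a generic character, $\pi$ is irreducible [Sa, Théorème 3.2]. By [vD], on compact regular elements,
$$|D_G(g)|^{1/2}\theta_\pi(g)=\sum_i|D_L(g_i)|^{1/2},\tag{6.1}$$
where the $g_i\in L$ represent the $L$-classes that are $G$-conjugate to $g$.

In particular, $\xi_\pi$ is induced from the zero orbit of $L$, and involves only the type $(5,5,1)$. Neither (i) nor (ii) can occur in $\mathfrak{so}(V)$, so $\epsilon_\star(\pi;1)\geq2/5$.

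Choose $0\ne v\in V_0$, and let $s\in L$ fix $v$ and act by $-1$ on $v^\perp$. Then $\mathfrak g_s=\mathfrak{so}(v^\perp)$ is quasi-split of type $D_5$, with $2b(\mathfrak g_s)=50$. Let $\eta\in\mathcal J(\mathfrak g_s)$ be induced from the zero orbit of $\mathrm{GL}_2^2\times\mathrm{SO}_2$. Its orbits have dimension $36$.

All terms of (6.1) are positive. So near $Y=0$, the function $\theta_\pi(s\exp Y)$ is at least a positive multiple of $\widehat\eta(Y)\geq0$. Theorem B gives
$$\epsilon_\star(\pi;s)\le\epsilon_\star(\widehat\eta)\le\tfrac{50}{36}-1=\tfrac7{18}.$$
The center of $\mathrm{SO}(V)$ is trivial, so this disproves (Q4). ∎
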